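\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{entry}{\textbf{Entry (K.2)}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the (K.2) supercongruence of Van Hamme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Van Hamme's supercongruence (K.2), first established by Osburn and Zudilin. The truncated series is rewritten as a sum of squares of binomial coefficients which is governed by its two outer terms. The same identity yields Swisher's conjectural extension of (K.2) for all primes $p>3$.
\end{abstract}

\maketitle

\section{Introduction}

One of the series for $1/\pi$ in Ramanujan's 1914 paper \cite{rama} is
\begin{equation} \label{series}
\sum_{n=0}^{\infty} \frac{(\frac12)_n^3}{n!^3}\,\frac{42n+5}{64^n} = \frac{16}{\pi},
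\end{equation}
where $(a)_n := a(a+1)\dotsb(a+n-1)$. Let $S(N)$ be the sum of the terms with $0\le n\le N$. Van Hamme's 1997 list of 13 supercongruences includes a $p$-adic counterpart of \eqref{series}.

\begin{entry}[{Van Hamme \cite{vh}}]
For every odd prime $p$,
\[
S\Bigl(\frac{p-1}{2}\Bigr) \equiv 5p(-1)^{\frac{p-1}{2}} \pmod{p^4}.
\]
\end{entry}

This entry was the last on the list to be settled. Osburn and Zudilin \cite{oz} proved it by telescoping a Wilf--Zeilberger (WZ) pair of Guillera \cite{gen} in both variables. They evaluate the boundary terms using congruences of Morley \cite{morley} and Wolstenholme \cite{wol} and a double harmonic sum, and they check $p=3$ separately. Hu and Mao \cite{humao} used the same pair to determine $S(p-1)$ modulo $p^4$. Valloud \cite{valloud} has streamlined the WZ proofs of entries (B.2)--(H.2), but does not treat (K.2). Recently, Li and Wang \cite{liwang} obtained (K.2) from a $q$-analogue, whose proof combines a basic hypergeometric summation, creative microscoping and a $q$-WZ pair. Our aim is a proof which needs only Pascal's rule and arithmetic modulo $p$.

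\begin{theorem} \label{main}
The supercongruence \textup{(K.2)} holds for every odd prime $p$.
\end{theorem}

The proof rests on the exact formula
\begin{equation} \label{exact}
S\Bigl(\frac{q-1}{2}\Bigr) = 8q(-1)^{\frac{q-1}{2}} \binom{q/2}{q} \sum_{k=0}^{q} \binom{q/2}{k}^2,
\end{equation}
valid for all odd $q\ge1$. If $q=p>3$ is prime, then modulo $p^3$ the terms with $0<k<p$ add up to $0$ and $\binom{p/2}{p}\equiv\frac12$. The constant in (K.2) thus appears as $5=8\cdot\frac12\cdot(1+\frac14)$.

Formula \eqref{exact} has two close antecedents. First, it is a finite form of Guillera's identity \cite{ten}
\[
\sum_{n=0}^{\infty} \frac{(a+\frac12)_n^3}{(a+1)_n^3}\,\frac{42(n+a)+5}{64^n}
= 32a\sum_{n=0}^{\infty} \frac{(a+\frac12)_n^2}{(2a+1)_n^2},
\]
from which it can be derived by taking $a=\frac{q+1}{2}$ and using \eqref{series} and Gauss's ${}_2F_1$ summation. Second, Sun \cite{sun} obtained a supercongruence for $\sum(21k+8)\binom{2k}{k}^3$ from a similar expression of its partial sums by squares of binomial coefficients, an identity due to K.~Andersen. Our contribution is the use of \eqref{exact} for (K.2), together with a direct derivation. None of the results just mentioned is used below.

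Section~\ref{s2} contains the whole proof of Theorem~\ref{main}. Section~\ref{s3} applies \eqref{exact} to prime powers.

\section{Proof of Theorem \ref{main}}
\label{s2}

Put
\[
a_n := \frac{(\frac12)_n}{4^n\,n!}, \qquad T_n := \sum_{k=0}^{2n+1} \binom{n+\frac12}{k}^2,
\]
so that the $n$th term of \eqref{series} is $(42n+5)a_n^3$. Since $(2n)!=4^n(\frac12)_n\,n!$, we have
\begin{equation} \label{last}
2\binom{n+\frac12}{2n+1} = \binom{n-\frac12}{2n} = (-1)^n\frac{(\frac12)_n^2}{(2n)!} = (-1)^n a_n.
\end{equation}
In view of \eqref{last}, the following lemma is \eqref{exact} with $q=2n+1$.

\begin{lemma} \label{key}
For every integer $n\ge0$, we have $S(n)=4(2n+1)a_nT_n$.
\end{lemma}

\begin{proof}
Both sides equal $5$ when $n=0$. For $n\ge1$, write $x=n+\frac12$ and $u_k=\binom{x-1}{k}$, with $u_{-1}=0$. The relation $ku_k=(x-k)u_{k-1}$ gives $xu_ku_{k-1}=ku_k^2+(x-k)u_{k-1}^2$. Hence, by Pascal's rule,
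\[
x\binom{x}{k}^2 = x(u_k+u_{k-1})^2 = (x+2k)u_k^2+(3x-2k)u_{k-1}^2.
\]
Sum this over $k=0,\dots,2n$. On the right, each of $u_0^2,\dots,u_{2n-1}^2$ gets the coefficient $4x-2=4n$, while $u_{2n}^2=a_n^2$ gets $x+4n$. Adding $x\binom{x}{2n+1}^2=\frac{x}{4}a_n^2$ to both sides, we find
\[
xT_n = 4nT_{n-1}+\Bigl(4n+\frac{5x}{4}\Bigr)a_n^2 = 4nT_{n-1}+\frac{42n+5}{8}\,a_n^2.
\]
Multiplying by $8a_n$ and using $8na_n=(2n-1)a_{n-1}$ gives
\[
4(2n+1)a_nT_n = 4(2n-1)a_{n-1}T_{n-1}+(42n+5)a_n^3,
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $m=\frac{p-1}{2}$, $c=\binom{p/2-1}{p-1}$ and $H=\sum_{k=1}^{p-1}k^{-2}$. By \eqref{last}, $a_m=(-1)^mc$, and the two outer terms of $T_m$ are $1$ and $c^2/4$. So Lemma~\ref{key} reads
\begin{equation} \label{split}
S(m) = (-1)^m pc\,\Biggl(4+c^2+4\sum_{k=1}^{p-1}\binom{p/2}{k}^2\Biggr).
\end{equation}
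For $0<k<p$ we have $\binom{p/2-1}{k-1}\equiv\binom{-1}{k-1}=\pm1\pmod p$, and therefore
\[
4\sum_{k=1}^{p-1}\binom{p/2}{k}^2 = \sum_{k=1}^{p-1}\frac{p^2}{k^2}\binom{p/2-1}{k-1}^2 \equiv p^2H \pmod{p^3}.
\]
Pairing $k$ with $p-k$, we also have
\begin{equation} \label{pair}
c = \prod_{k=1}^{p-1}\Bigl(1-\frac{p}{2k}\Bigr)
= \prod_{k=1}^{m}\Bigl(1-\frac{p^2}{4k(p-k)}\Bigr)
\equiv 1+\frac{p^2}{4}\sum_{k=1}^{m}\frac1{k^2}
\equiv 1+\frac{p^2H}{8} \pmod{p^3}.
\end{equation}
Substituting these two congruences into \eqref{split} gives
\[
S(m) \equiv (-1)^m p\Bigl(1+\frac{p^2H}{8}\Bigr)\Bigl(5+\frac{5p^2H}{4}\Bigr)
\equiv (-1)^m p\Bigl(5+\frac{15p^2H}{8}\Bigr) \pmod{p^4}.
\]
Finally, $k\mapsto2k$ permutes the nonzero residues modulo $p$, so $H\equiv H/4\pmod p$. Thus $3H\equiv0\pmod p$, and the theorem follows.
\end{proof}

\section{Concluding remarks}
\label{s3}

The pairing in \eqref{pair} is a classical device. For $p>3$, the resulting congruence $c\equiv1\pmod{p^3}$ is Morley's, since $c=(-1)^m4^{1-p}\binom{p-1}{m}$. The case $p=3$ needed no separate treatment because $3$ divides the coefficient $15$.

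Swisher \cite{swisher} conjectured an extension of (K.2) to prime powers; see also \cite[Section~3]{oz}. It is still listed as a conjecture in \cite[Conjecture~5.2]{liwang}. Formula \eqref{exact} proves it for $p>3$; we do not treat the case $p=3$, $r\ge2$. The argument adapts standard ones of Jacobsthal \cite{jacobsthal} for binomial coefficients and of Beukers \cite{beukers} for Ap\'ery numbers.

\begin{theorem} \label{powers}
For every prime $p>3$ and integer $r\ge1$,
\[
S\Bigl(\frac{p^r-1}{2}\Bigr) \equiv p(-1)^{\frac{p-1}{2}}\,S\Bigl(\frac{p^{r-1}-1}{2}\Bigr) \pmod{p^{4r}}.
\]
\end{theorem}

\begin{proof}
Put $q=p^r$ and $x=q/2$. By \eqref{exact}, applied to $q$ and to $q/p$, it is enough to show that
\begin{equation} \label{goal}
\binom{x}{q}\equiv\binom{x/p}{q/p}
\quad\text{and}\quad
\sum_{k=0}^{q}\binom{x}{k}^2\equiv\sum_{k=0}^{q/p}\binom{x/p}{k}^2 \pmod{p^{3r}}.
\end{equation}
For $1\le k\le q$, let $v(k)\le r$ be the exponent of $p$ in $k$, and put
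\[
w_k=\prod_{j=1}^{k-1}\Bigl(1-\frac xj\Bigr), \qquad Q_k=\sum_{\substack{1\le j\le k\\ p\nmid j}}\frac1{j^2}.
\]
Then $w_k$ is $p$-integral and $\binom xk=(-1)^{k-1}\frac xk\,w_k$. Moreover, $Q_k\equiv0\pmod{p^{v(k)}}$. Indeed, if $v(k)\ge1$, then $j$ runs over whole systems of units modulo $p^{v(k)}$, and doubling shows that $3Q_k\equiv0$.

Suppose that $p\mid k$. Then $\binom xk=\binom{x/p}{k/p}R_k$, where $R_k$ is the product of the factors of $w_k$ with $p\nmid j$. As $p^{r+v(k)}$ divides $x(x-k)$, pairing $j$ with $k-j$ gives
\[
R_k=\prod_{\substack{1\le j<k/2\\ p\nmid j}}\Bigl(1+\frac{x(x-k)}{j(k-j)}\Bigr)
\equiv 1-\frac{x(x-k)}{2}\,Q_k\equiv1 \pmod{p^{r+2v(k)}}.
\]
The case $k=q$ is the first congruence in \eqref{goal}. Since $p^{r-v(k)}$ divides $\binom{x/p}{k/p}$, we also get $\binom xk^2\equiv\binom{x/p}{k/p}^2\pmod{p^{3r}}$ whenever $p\mid k$.

For the remaining terms, summation by parts gives
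\[
\sum_{\substack{1\le k\le q\\ p\nmid k}}\binom xk^2
= x^2\sum_{k=1}^{q}(Q_k-Q_{k-1})w_k^2
= x^2Q_qw_q^2+x^2\sum_{k=1}^{q-1}Q_k\,(w_k^2-w_{k+1}^2),
\]
where $Q_0=0$. Here $w_k-w_{k+1}=\frac xk\,w_k$ is divisible by $p^{r-v(k)}$, so every term on the right is divisible by $p^{3r}$. This proves the second congruence in \eqref{goal}.
\end{proof}

\end{document}
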